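\documentclass[a4paper,11pt]{article}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{notes}{\subsection*{Notes}\small}{\par}

\renewcommand{\phi}{\varphi}
\renewcommand{\theta}{\vartheta}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}%
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\newcommand{\ind}{\mathop{\mathpalette\Ind{}}\nolimits}
\newcommand{\mind}{\ind^{\textnormal{M}}}
\newcommand{\thind}{\ind^{\textnormal{\th}}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\D}{\operatorname{D}}
\newcommand{\eq}{^{\mathrm{eq}}}

\title{Thorn-forking without indiscernibles}
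\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Thorn-forking, due to Thomas Scanlon and Alf Onshuus, provides one notion of
independence for a class of theories that contains the simple and the o-minimal
ones. In his thesis~\cite{Thesis}, Hans Adler accounted for this in axiomatic
terms: whenever a theory has a strict independence relation, thorn-forking
independence is the coarsest one. The full form of his
theorem~\cite[Theorem~2.37]{Thesis} adds that such a relation exists precisely
when thorn-forking has local character, when it is symmetric, or when certain
local ranks are finite. For two of these conditions a formally weaker version
involving M-dividing is enough.

This note gives a short proof of the full theorem, which is
Theorem~\ref{ThmMain} below. Adler's proof, published in~\cite{Geometric}
and~\cite{Local}, has two substantial parts. I replace each of them by a single
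induction.

\subsubsection*{Symmetry}

The first part is the theorem that all independence relations are symmetric.
The known proof builds a very long independent sequence and extracts
indiscernibles from it by the Erd\H{o}s--Rado theorem. It then reverses their
order and stretches them by compactness. In Section~\ref{SecSymmetry} I show:
\begin{itemize}
\item The sequence needed at the end can be built directly, by applying the
extension axiom to the union of the terms already chosen. This needs no
indiscernibles, no partition theorem and no compactness.
\end{itemize}

\subsubsection*{Local character}

The second part is a theory of local ranks. It expresses the existence of
dividing patterns by types indexed by trees, and shows that the ranks detect
forking. In Section~\ref{SecChains} I show:
\begin{itemize}
\item If thorn-forking lacks local character, an induction on length produces
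arbitrarily long dividing chains for one formula. No trees occur, and no ranks
have to be compared.
\end{itemize}
Section~\ref{SecThorn} contains the routine verification of the remaining
axioms. No result about forking is quoted in any proof. The notes after each
section say which steps are taken from earlier work.

\subsubsection*{Preliminaries}

We fix a complete theory $T$, possibly many-sorted, and a big saturated model.
All sets are small. Algebraic closure is taken in $T$; to include imaginaries,
read $T\eq$ for~$T$. Juxtaposition denotes union, and $A'\equiv_BA$ says that
$A'$ is the image of $A$ under an automorphism fixing $B$ pointwise. Tuples may
be infinite, and we identify them with the sets they enumerate when convenient.

\section{Independent copies and symmetry}\label{SecSymmetry}

We use Adler's axioms without change.

\begin{definition}
An \emph{independence relation} is a ternary relation $\ind$ on sets with the
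following properties.
\begin{description}
\item[(invariance)] Automorphisms preserve $\ind$.
\item[(monotonicity)] $A\ind_CB$ implies $A'\ind_CB'$ for $A'\subseteq A$ and
$B'\subseteq B$.
\item[(base monotonicity)] For $D\subseteq C\subseteq B$: \ $A\ind_DB$ implies
$A\ind_CB$.
\item[(transitivity)] For $D\subseteq C\subseteq B$: \ $B\ind_CA$ and
$C\ind_DA$ imply $B\ind_DA$.
\item[(normality)] If $A\ind_CB$, then $AC\ind_CB$.
\item[(extension)] If $A\ind_CB$ and $B\subseteq\hat B$, then $A'\ind_C\hat B$
for some $A'\equiv_{BC}A$.
\item[(finite character)] $A\ind_CB$ holds as soon as it holds for all finite
subsets of~$A$.
\item[(local character)] Each $A$ has a cardinal $\kappa(A)$ such that every
$B$ contains a set $C$ with $|C|<\kappa(A)$ and $A\ind_CB$.
\end{description}
It is \emph{strict} if in addition it satisfies
\begin{description}
\item[(anti-reflexivity)] If $a\ind_Ca$, then $a\in\acl C$.
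\end{description}
\end{definition}

By invariance, in the extension axiom we may move $\hat B$ over $BC$ and leave
$A$ in place.

\begin{remark}\label{RemRules}
Every independence relation obeys the following rules.
\begin{enumerate}
\item If $A\ind_CB$, then $AC\ind_C\acl(BC)$.
\item If $C\subseteq Y$, $X\ind_YZ$ and $Y\ind_CZ$, then $XY\ind_CZ$.
\end{enumerate}
\end{remark}

\begin{proof}
(1) Use normality and extension; automorphisms over $BC$ map $\acl(BC)$ onto
itself. (2) Use normality and transitivity.
\end{proof}

\begin{theorem}\label{ThmSymmetry}
If $\ind$ is an independence relation and $A\ind_CB$, then $B\ind_CA$.
\end{theorem}

\begin{proof}
By Remark~\ref{RemRules}\,(1) and monotonicity we may assume
$C\subseteq A\cap B$. Fix an infinite regular cardinal $\kappa\geq\kappa(B)$.
We choose sets $A_\alpha\equiv_BA$ for $\alpha<\kappa$ such that
\[
S_\alpha\ind_CBA_\alpha,\qquad\text{where }
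S_\alpha=C\cup\bigcup_{\beta<\alpha}A_\beta. \tag{$*$}
\]
Suppose this has been done below $\alpha$. We first check that
$S_\alpha\ind_CB$. For $\alpha=0$ this follows from $A\ind_CB$ by monotonicity.
For limit $\alpha$ it follows from ($*$) by monotonicity and finite character.
For $\alpha=\beta+1$ we have $S_\beta\ind_{A_\beta}B$ by ($*$), base
monotonicity and monotonicity. We also have $A_\beta\ind_CB$ by invariance, so
Remark~\ref{RemRules}\,(2) applies. Now extension, with $\hat B=BA$, gives
$A_\alpha\equiv_BA$ satisfying~($*$).

Local character gives $D\subseteq S_\kappa$ with $|D|<\kappa$ and
$B\ind_DS_\kappa$. As $\kappa$ is regular, $D$ lies in some $S_\alpha$ with
$\alpha<\kappa$. Base monotonicity and monotonicity yield
$B\ind_{S_\alpha}A_\alpha$, while ($*$) yields $S_\alpha\ind_CA_\alpha$. So
$B\ind_CA_\alpha$ by Remark~\ref{RemRules}\,(2) and monotonicity, and
$B\ind_CA$ by invariance.
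\end{proof}

\begin{notes}
The statement is \cite[Theorem~1.14]{Thesis} and \cite[Theorem~2.5]{Geometric};
see also Christian d'Elb\'ee's exposition~\cite{dElbee}. The last paragraph of
the proof is the argument of \cite[Proposition~1.13]{Thesis}, which Adler
attributes to Byunghan Kim~\cite{Kim}. The successor step is the calculation of
\cite[Proposition~1.9]{Thesis}.

The difference lies in the construction. Adler arranges
$A_\alpha\ind_CS_\alpha$, whereas the last paragraph needs
$S_\alpha\ind_CA_\alpha$, and indiscernibles serve to turn the sequence round.
Carrying the statement $S_\alpha\ind_CB$ through the induction lets us put each
new copy on the right-hand side at once. I have not found this in the
literature. For forking in simple theories, Akito Tsuboi~\cite{Tsuboi} and
Sebastien Vasey~\cite{Vasey} avoid the Erd\H{o}s--Rado theorem by means of
compactness and Ramsey-type arguments. Lieberman, Rosick\'y and
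Vasey~\cite{LRV} derive symmetry from independent sequences without
compactness, but they assume uniqueness of independent extensions.
\end{notes}

\section{The coarsest strict independence relation}\label{SecThorn}

\begin{definition}
\emph{M-dividing independence} $\mind$ and \emph{thorn-forking independence}
$\thind$ are given by
\begin{align*}
A\mind_CB&\iff\acl(AD)\cap\acl(BD)=\acl D
  \text{ whenever }C\subseteq D\subseteq\acl(BC),\\
A\thind_CB&\iff\text{for each }\hat B\supseteq B
  \text{ some }A'\equiv_{BC}A\text{ satisfies }A'\mind_C\hat B.
\end{align*}
The theory $T$ is \emph{rosy} if $\thind$ is an independence relation
for~$T\eq$.
\end{definition}

Taking $\hat B=B$ shows that $\thind$ implies $\mind$. As before, we may move
$\hat B$ instead of~$A$. Both relations are easily expressed by formulas.

\begin{definition}
Let $\phi(\bar x;u\bar v)$ be a formula without parameters, with $u$ a single
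variable and $\bar v$ finite. It is \emph{bounded} if for some $k<\omega$ every
formula $\phi(\bar a;u\bar d)$ has fewer than $k$ solutions~$u$. An instance
$\phi(\bar x;e\bar d)$ \emph{M-divides} over $C$ if $\phi$ is bounded and
$e\notin\acl(C\bar d)$. A formula or type in the variables $\bar x$
\emph{M-forks} over $C$ if it implies a finite disjunction of formulas in
$\bar x$ that M-divide over~$C$.
\end{definition}

\begin{lemma}\label{LemFormulas}\
\begin{enumerate}
\item $\bar a\mind_CB$ iff $\bar a$ satisfies no formula over $\acl(BC)$ that
M-divides over~$C$.
\item $\bar a\thind_CB$ iff $\tp(\bar a/BC)$ does not M-fork over~$C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\bar a$ satisfies such a formula $\phi(\bar x;e\bar d)$, then for
$D=C\bar d$ the element $e$ lies in $\acl(\bar aD)\cap\acl(BD)$ but not in
$\acl D$. Conversely, let $C\subseteq D\subseteq\acl(BC)$ and let $e$ be such
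an element. It satisfies a formula $\chi(\bar a;u\bar d)$, $\bar d\in D$, with
fewer than $k$ solutions, say. The formula
$\phi=\chi\wedge\exists^{<k}u'\,\chi(\bar x;u'\bar v)$ is bounded, and
$\phi(\bar x;e\bar d)$ is as required.

(2) By (1), $\bar a\thind_CB$ means that for every $\hat B\supseteq B$ the type
$\tp(\bar a/BC)$ is consistent with the negations of all formulas over
$\acl(\hat BC)$ that M-divide over~$C$. Apply compactness.
\end{proof}

\begin{lemma}\label{LemAxioms}
In any theory, $\thind$ satisfies all axioms for strict independence relations,
with the possible exception of local character. Moreover, $\mind$ satisfies
transitivity.
\end{lemma}

\begin{proof}
\emph{Invariance, normality} and \emph{anti-reflexivity} are immediate from the
definition. \emph{Monotonicity} and \emph{finite character} are immediate from
Lemma~\ref{LemFormulas}\,(2), since a finite disjunction has only finitely many
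variables. So is \emph{base monotonicity}, since a formula that M-divides over
$C$ does so over every subset of~$C$.

\emph{Extension:} Formulas in $\bar x$ that M-fork over $C$ are closed under
finite disjunctions. So a type over $BC$ that does not M-fork over $C$ is
consistent with the negations of all such formulas over $\hat BC$. A
realisation of the resulting set is as required.

\emph{Transitivity:} Let $D\subseteq C\subseteq B$. Suppose first that
$B\mind_CA$ and $C\mind_DA$. For $D\subseteq D'\subseteq\acl(AD)$, apply the
first hypothesis to $CD'$ and the second to $D'$:
\[
\acl(BD')\cap\acl(AD')\subseteq\acl(CD')\cap\acl(AD')=\acl D'.
\]
Thus $B\mind_DA$. Now suppose $B\thind_CA$, $C\thind_DA$ and
$\hat A\supseteq A$. Move $\hat A$ over $AD$ to get $C\mind_D\hat A$, and then
over $AC$ to get $B\mind_C\hat A$. The second move preserves the first
relation, so $B\mind_D\hat A$. Hence $B\thind_DA$.
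\end{proof}

\begin{theorem}\label{ThmCoarsest}
If $\ind$ is a strict independence relation, then $A\ind_CB$ implies
$A\thind_CB$. Consequently $\thind$ is an independence relation iff it has
local character, iff $T$ has some strict independence relation.
\end{theorem}

\begin{proof}
Let $A\ind_CB$ and $C\subseteq D\subseteq\acl(BC)$.
Remark~\ref{RemRules}\,(1) and the two monotonicity axioms give
$A\ind_D\acl(BC)$. Theorem~\ref{ThmSymmetry} and
Remark~\ref{RemRules}\,(1) then give $\acl(BC)\ind_D\acl(AD)$. An element $e$
common to both sides satisfies $e\ind_De$, so it lies in $\acl D$. Thus $\ind$
implies $\mind$. Since $\ind$ satisfies extension, it implies $\thind$.

In particular $\thind$ inherits local character from $\ind$. The equivalences
now follow from Lemma~\ref{LemAxioms}.
\end{proof}

\begin{notes}
Theorem~\ref{ThmCoarsest} is \cite[Theorem~1.30]{Thesis}, and I claim no new
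idea in this section. The calculations are those of Lemma~1.17, Remark~1.27,
Lemma~1.29 and Propositions~2.36 and~A.2 of~\cite{Thesis}. Reading the axioms
off from formulas is Onshuus's approach~\cite{Onshuus}. It gives finite
character at no cost, so Adler's theorem on abstract
forking~\cite[Theorem~1.18]{Thesis} is not needed, and I do not reprove it.
\end{notes}

\section{Chains and the full theorem}\label{SecChains}

\begin{definition}
Let $\Delta$ be a set of bounded formulas with the same variables $\bar x$. A
\emph{$\Delta$-chain} over $E$ is a sequence
$\big(\phi_i(\bar x;e_i\bar d_i)\big)_{i<\alpha}$ of instances of formulas from
$\Delta$ such that
\[
e_i\notin\acl(E\,e_{<i}\,\bar d_{\leq i})\qquad\text{for all }i<\alpha.
\]
For a bounded formula $\phi$, let $\D_\phi\in\omega\cup\{\infty\}$ be the
supremum of the lengths of the finite consistent $\{\phi\}$-chains
over~$\emptyset$.
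\end{definition}

A subsequence of a chain over $E$ is a chain over every subset of~$E$.

The numbers $\D_\phi$ are Adler's ranks $\D_{\phi,\psi}(\emptyset)$ for
$(\phi,\psi)\in\Xi_{\mathrm M}$, as one sees by unwinding his definitions.
There $\psi$ is $\bigwedge_{i<j<k}(u_i\neq u_j\wedge\bar v_i=\bar v_j)$, and
$(\phi,\psi)\in\Xi_{\mathrm M}$ says that $\phi$ is bounded with bound~$k$. We
may take $k\geq2$, as otherwise $\phi$ is inconsistent and both ranks are~$0$.
An instance $\phi(\bar x;e\bar d)$ is said to $(\phi,\psi)$-divide over $E$ if
$\psi$ holds of all increasing $k$-tuples from some infinite sequence of
$E$-conjugates of $e\bar d$. This just means $e\notin\acl(E\bar d)$. Finally,
$\D_{\phi,\psi}(\emptyset)$ is the supremum of the lengths of the finite
consistent sequences of instances, each of which $(\phi,\psi)$-divides over the
parameters of its predecessors.

\begin{lemma}\label{LemChains}
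If $\thind$ does not have local character, then $\D_\phi=\infty$ for some
bounded formula~$\phi$.
\end{lemma}

\begin{proof}
Let local character fail for $\bar a$, and put $\lambda=|T|+|\bar a|$. There is
a set $B$ such that $\tp(\bar a/B)$ M-forks over every subset of $B$ of size at
most $\lambda$. Each time this is caused by a single formula of the type.
Adding its parameters, and taking unions at limits, we get an increasing
sequence $(C_\alpha)_{\alpha<\lambda^+}$ of such subsets for which
$\tp(\bar a/C_{\alpha+1})$ M-forks over~$C_\alpha$. Each step uses instances of
a finite set of bounded formulas. Up to renaming $u\bar v$ there are only
$\lambda$ such sets, so one of them, $\Delta$, is used infinitely often.
Passing to a subsequence, we obtain $C_0\subseteq C_1\subseteq\cdots$ such
that for each $i<\omega$
\[
\tp(\bar a/C_{i+1})\vdash\bigvee_{l<m}\phi_l(\bar x;e_l\bar d_l),
\qquad\phi_l\in\Delta,\quad e_l\notin\acl(C_i\bar d_l), \tag{$**$}
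\]
where the disjunction depends on~$i$. We prove by induction on $n$:
\begin{quote}
For every $i<\omega$ and every set $E$, the type $\tp(\bar a/C_i)$ is
consistent with some $\Delta$-chain of length $n$ over~$E$.
\end{quote}
For $n=0$ there is nothing to show. For the step to $n+1$, fix $i$ and $E$ and
consider~($**$). Being non-algebraic over $C_i\bar d_l$, the element $e_l$ has
a conjugate over this set outside $\acl(E\bar d_l)$. So there is
$E_l\equiv_{C_i\bar d_l}E$ with $e_l\notin\acl(E_l\bar d_l)$. By induction,
some $\bar a'\equiv_{C_{i+1}}\bar a$ satisfies a $\Delta$-chain of length $n$
over $\bigcup_{l<m}E_le_l\bar d_l$. By ($**$) it also satisfies one of the
formulas $\phi_l(\bar x;e_l\bar d_l)$. Put this formula in front. The result is
a $\Delta$-chain of length $n+1$ over $E_l$, satisfied by $\bar a'$. An
automorphism over $C_i$ that takes $E_l$ to $E$ completes the step.

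Thus there are consistent $\Delta$-chains of every finite length. As $\Delta$
is finite, one of its formulas occurs in them arbitrarily often.
\end{proof}

\begin{theorem}\label{ThmMain}
For a complete theory $T$, each of the following conditions is necessary and
sufficient for $\thind$ to be an independence relation:
\begin{enumerate}
\item $\thind$ has local character.
\item $\mind$ has local character.
\item $\D_\phi<\infty$ for every bounded formula $\phi$.
\item $\thind$ is symmetric.
\item $B\mind_CA$ holds whenever $A\thind_CB$.
\item There is a strict independence relation for~$T$.
\end{enumerate}
When they hold, $\thind$ is the coarsest strict independence relation. Applied
to $T\eq$, they characterise rosiness of~$T$.
\end{theorem}

\begin{proof}
Lemma~\ref{LemAxioms} and Theorem~\ref{ThmCoarsest} deal with (1), (6) and the
statement about the coarsest relation. Hence (1) implies (4) by
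Theorem~\ref{ThmSymmetry}. Clearly (4) implies (5), and (3) implies (1) by
Lemma~\ref{LemChains}. Two implications remain.

(5) implies (2): Let $A$ and $B$ be given. Closing off in $\omega$ steps, find
$C\subseteq B$ with $|C|\leq|T|+|A|$ such that every formula over $AC$ with a
solution in $B$ has one in~$C$. A formula that M-divides over $C$ has no
solution $\bar c$ in $C$, because $\phi(\bar c;e\bar d)$ implies
$e\in\acl(\bar c\bar d)$ for bounded~$\phi$. So $\tp(B/AC)$, being finitely
satisfiable in $C$, does not M-fork over~$C$. Thus $B\thind_CA$, and (5) gives
$A\mind_CB$.

(2) implies (3): By invariance the least admissible $\kappa(\bar a)$ depends
only on $\tp(\bar a)$, so one infinite regular $\kappa$ works for all finite
tuples. Suppose $\D_\phi=\infty$. The condition $u\notin\acl(\bar w)$ is
expressed by a set of formulas. Hence compactness gives a finite tuple $\bar a$
that satisfies a chain $\big(\phi(\bar x;e_i\bar d_i)\big)_{i<\kappa}$. Let
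$B=e_{<\kappa}\bar d_{<\kappa}$, and take $C\subseteq B$ with $|C|<\kappa$ and
$\bar a\mind_CB$. Then $C\subseteq e_{<i}\bar d_{<i}$ for some $i<\kappa$. So
$\phi(\bar x;e_i\bar d_i)$ M-divides over $C$, contrary to
Lemma~\ref{LemFormulas}\,(1).
\end{proof}

This completes the proof. Adler's two companion results on M-dividing follow
quickly.

\begin{corollary}\label{CorM}
$\mind$ is an independence relation if and only if it is symmetric.
\end{corollary}

\begin{proof}
One direction is Theorem~\ref{ThmSymmetry}. If $\mind$ is symmetric, then (5)
holds, so $\thind$ is an independence relation. It suffices to show that
$\mind$ implies $\thind$. Let $A\mind_CB$ and $\hat B\supseteq B$; we may
assume $C\subseteq B$. Local character and base monotonicity give
$\hat B\thind_BB$. So after moving $\hat B$ over $B$ we have $\hat B\mind_BAB$,
that is, $\hat B\mind_BA$. Since also $B\mind_CA$, transitivity gives
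$\hat B\mind_CA$, and symmetry gives $A\mind_C\hat B$.
\end{proof}

In Onshuus's definition, as given in \cite[Definition~A.1]{Thesis}, one works
in $T\eq$. A formula $\theta(\bar x,b)$ \emph{strongly divides} over $C'$ if
$b\notin\acl C'$ and the family $(\theta(\bar x,b'))_{b'\equiv_{C'}b}$ is
$k$-inconsistent for some~$k$. A type \emph{\th-forks} over $C$ if it implies a
finite disjunction of formulas, each strongly dividing over some superset
of~$C$.

\begin{remark}\label{RemOnshuus}
In $T\eq$ a type \th-forks over $C$ iff it M-forks over~$C$.
\end{remark}

\begin{proof}
If $\phi(\bar x;e\bar d)$ M-divides over $C$, it strongly divides over
$C\bar d$, with $e\bar d$ coded as one element. Conversely, let
$\theta(\bar x,b)$ strongly divide over $C'\supseteq C$. By compactness there
is $\pi(u,\bar d)\in\tp(b/C')$ such that $\theta(\bar a,u)\wedge\pi(u,\bar d)$
has fewer than $k$ solutions for every $\bar a$. Turn $\theta\wedge\pi$ into a
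bounded formula $\phi$ as in the proof of Lemma~\ref{LemFormulas}. Then
$\theta(\bar x,b)$ implies $\phi(\bar x;b\bar d)$, which M-divides over~$C$.
\end{proof}

\begin{notes}
Theorem~\ref{ThmMain}, Corollary~\ref{CorM} and Remark~\ref{RemOnshuus}
correspond to Theorem~2.37, Theorem~2.39 and Proposition~A.2 of~\cite{Thesis}.
The characterisations of rosiness by local character and by symmetry go back to
Onshuus~\cite{Onshuus2}; see also~\cite{EalyOnshuus}. Chains are a special case
of the dividing chains of Enrique Casanovas~\cite{Casanovas} and of the
dividing patterns that Adler takes from Itay Ben-Yaacov. Alice
Medvedev~\cite{Medvedev} has also written out condition~(3) in elementary
terms.

The two implications proved in Theorem~\ref{ThmMain} follow
\cite[Remarks~2.3 and~2.4, Lemma~2.28]{Thesis}. Putting a disjunct in front of
a chain is an old device. It occurs in \cite[Lemma~2.25]{Thesis}, and in the
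proof in \cite[Section~7.2]{TentZiegler} that types in a simple theory do not
fork over their domains. What Lemma~\ref{LemChains} adds is the form of the
induction. Quantifying over all sets $E$ replaces the tree types of
\cite[Theorem~2.21]{Thesis}, and running along the sets $C_i$ replaces the
comparison of ranks.
\end{notes}

\end{document}
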